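\documentclass[11pt,leqno]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\done}{\begin{flushright}$\square$\end{flushright}}

\begin{document}

\title{An Algebraic Rate of Decay for a One Dimensional\\ Two Component Plasma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The neutral Vlasov-Poisson system with two oppositely charged species
is studied on the line. For smooth, compactly supported data of any
size, the electric energy and the maximum norm of the field are shown
to decay like negative powers of time, with exponents depending only on
the mass ratio. The energy estimate involves the data only through an
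initial energy and a moment of order $k>2$, and for $k$ close to two its
exponent $(k-2)/(k+1)$ is optimal. Decay without a rate is also proved
for any number of species, under a condition on their charge to mass ratios.
\end{abstract}

\section{Introduction}

This paper concerns the Vlasov-Poisson system
\begin{equation}\label{VP}
\left\{\begin{gathered}
\partial_t f+v\,\partial_x f+E\,\partial_v f=0,\\
\partial_t g+\frac{v}{m}\,\partial_x g-E\,\partial_v g=0,\\
\rho=\int (f-g)\,dv,\qquad E(t,x)=\int_{-\infty}^x\rho(t,y)\,dy,
\end{gathered}\right.
\end{equation}
with $x,v\in\mathbb{R}$. The functions $f$ and $g$ are the phase space
densities of two species with charges $1$, $-1$ and masses $1$, $m>0$.
To shorten the formulas we prescribe the data at $t=1$. They are always
assumed to be nonnegative, $C^1$, compactly supported, and neutral:
$$\iint f(1,x,v)\,dv\,dx=\iint g(1,x,v)\,dv\,dx=:M>0.$$
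Such data launch a global $C^1$ solution whose support is bounded on
bounded time intervals (see \cite{GPS}).

We will use velocity rather than momentum. Put $m_+=1$, $m_-=m$,
$f_+=f$, and $f_-(t,x,v)=m\,g(t,x,mv)$, so that
$$\partial_t f_\pm+v\,\partial_x f_\pm\pm m_\pm^{-1}E\,\partial_v f_\pm=0.$$
Let $F_\pm=\int f_\pm\,dv$ and $\F_\pm=\int_{-\infty}^xF_\pm\,dy$; then
$E=\F_+-\F_-$. Finally let $\varphi=m_+f_++m_-f_-$, $u=v-x/t$, and
$$K(t)=\frac12\iint u^2\varphi\,dv\,dx,\qquad
U(t)=\frac12\int E^2\,dx,\qquad \En=K+U,$$
$$I_k=\iint\left(|x|^k+|v|^k\right)\varphi(1,x,v)\,dv\,dx.$$

Glassey, Pankavich, and Schaeffer \cite{GPS} (see also \cite{GPS2})
found an identity for (\ref{VP}) which shows that $\int E^2(F_++F_-)\,dx$
is integrable in time. They deduced, taking $m=1$, that
$\|E(t)\|_p\to0$ for $2<p\le\infty$. Their argument gives no rate and
does not reach the electric energy ($p=2$). They left open both the
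rate and the case of more than two species
(\cite[Remarks 3 and 5]{GPS}), and we know of no later progress on
either question. For neutral plasmas on the line, velocities grow at
most like $t^{1/2}$ \cite{GPS3}. Rates of decay are known for a
monocharged plasma on the line (\cite{BKR}, \cite{Sch}) and in three
dimensions (\cite{IR}, \cite{Per}). Finer three-dimensional asymptotics
for several species are obtained in \cite{Pan} and \cite{MPB} under an
assumption on the decay of the field.

We prove that there is $k_0>2$, depending only on $m$, such that
\begin{equation}\label{intro}
\En(t)\le C\left(\En(1)+I_k^{3/(k+1)}\right)t^{-\frac{k-2}{k+1}}
\qquad (t\ge1,\ 2<k\le k_0),
\end{equation}
where $C$ also depends only on $m$. For each such $k$ the power of $t$
cannot be improved. In particular, with $\delta_0=(k_0-2)/(k_0+1)$,
every solution satisfies
$$\|E(t)\|_2=O(t^{-\delta_0/2}),\qquad
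\|E(t)\|_\infty=O(t^{-3\delta_0/7}).$$
The value of $\delta_0$ given by the proof is small, and we do not
determine the best one (see Remark 1).

The functional $\En$ comes from the pseudo-conformal law of \cite{IR}
and \cite{Per} (see also \cite{DR}). On the line that law reads
$t\En'=U-2K$, and the field enters with the wrong sign. To overcome
this we order each species by position and pair the particles of equal
rank. The centers of mass of the pairs move like a gas with nonnegative
pressure, and this pressure controls $E^2$. The resulting identity is
a localized form of the one in \cite{GPS}. Labeling particles by rank
is a standard device in one dimension (see, e.g., \cite{BGSW}), and the
functionals in Sections 3 and 5 are of the type introduced by Bony
\cite{Bony}.

The identity is derived in Section 2. In Section 3 we limit the energy
that can be passed to fast particles. Section 4 contains the proof of
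(\ref{intro}), its optimality, and its consequences, and Section 5 treats
several species. In Sections 2--4 the constants $C,c>0$ depend only on
$m$ unless stated otherwise, while $C_*$ may also depend on the data.

\section{The Identity}

Let $a$ denote $f_+$, $f_-$, or $\frac12(f_++f_-)$. Put
$A=\int a\,dv$ and $\A=\int_{-\infty}^xA\,dy$, and define the quantile
function
$$X(t,s)=\inf\{x:\A(t,x)\ge s\},\qquad 0<s<M.$$
It is bounded and strictly increasing in $s$, and it carries $ds$ to
$A\,dx$. Moreover $\A(t,X(t,s))=s$, and $X(t,s)\le x$ exactly when
$s\le\A(t,x)$. We write $\|\cdot\|$ for the norm of $L^2(0,M)$ and, for
any function $\chi(t,s)$,
$$\chi^\circ=t\,\partial_t(\chi/t)=\partial_t\chi-\chi/t.$$

We need the time regularity of $X$. Recall that
$\partial_t\A=-\int va\,dv$. If $|v|\le R_0$ on the support of $a$ during
some time interval, then $\A(t,x+R_0t)$ is nondecreasing and
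$\A(t,x-R_0t)$ is nonincreasing in $t$ there. Hence
$|X(t,s)-X(t',s)|\le R_0|t-t'|$. For each $t$ we have $A(t,X(t,s))>0$ for
almost every $s$, and near such $(t,s)$ the implicit function theorem
shows that $X$ is $C^1$. By dominated convergence, $t\mapsto X(t,\cdot)$
is $C^1$ with values in $L^2(0,M)$, and
\begin{equation}\label{vel}
X^\circ=\bar u(t,X),\quad\text{where }\ \bar u=\frac1A\int ua\,dv;
\qquad \|X^\circ\|^2\le\iint u^2a\,dv\,dx.
\end{equation}

Denote the quantile functions of $f_+$, $f_-$, and $\frac12(f_++f_-)$ by
$X_+$, $X_-$, and $Y$. Let $\mu=m/(1+m)$ and
$$Z=\frac{X_++mX_-}{1+m},\qquad W=X_+-X_-,\qquad p=(1+m)Z^\circ,$$
$$N(t)=\frac{\mu}{2t^2}\|W\|^2,\qquad L=\En+(tN)'.$$
Both $Y$ and $Z$ lie between $X_+$ and $X_-$. Together with (\ref{vel})
this gives
\begin{equation}\label{basic}
|Y-Z|\le|W|,\qquad \|Y^\circ\|^2\le CK,\qquad
\frac{\|p\|^2}{1+m}+\mu\|W^\circ\|^2\le2K.
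\end{equation}

\begin{theorem}\label{identity}
The function $L$ is continuous and nonincreasing, and
\begin{equation}\label{compare}
\frac\mu2\|\partial_tW\|^2\le L\le2\En+2N,\qquad \En\le2L+2N.
\end{equation}
In the sense of distributions on $(1,\infty)$, the nonnegative measure
$D=-tL'$ satisfies
\begin{equation}\label{diss}
D=2K-U-(t^2N')'\ge\frac{\|p\|^2}{1+m}
\end{equation}
and
\begin{equation}\label{coerc}
\frac12U\le D-\int_0^Mp\,Y^\circ\,ds+\frac{d}{dt}\int_0^Mp\,(Y-Z)\,ds.
\end{equation}
\end{theorem}
{\bf Proof:} Since $\partial_tW=W^\circ+W/t$, we have
$$L=U+\left(K-\frac\mu2\|W^\circ\|^2\right)+\frac\mu2\|\partial_tW\|^2.$$
Thus $L$ is continuous, and (\ref{compare}) follows from (\ref{basic})
and the triangle inequality.

Along the characteristics of $f_\pm$,
\begin{equation}\label{char}
\frac{d}{dt}\,\frac xt=\frac ut,\qquad
\frac{d}{dt}(tu)=\pm\frac{tE}{m_\pm},\qquad
\frac{d}{dt}\F_\pm=F_\pm(u-\bar u_\pm),
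\end{equation}
where $\bar u_\pm$ is the function $\bar u$ for $a=f_\pm$. The field has
compact support in $x$, so $\int xE\rho\,dx=-U$. Using also
$\partial_tE=-\int v(f_+-f_-)\,dv$ we obtain
$$t\En'=U-2K,\qquad \frac{d}{dt}\iint xu\varphi\,dv\,dx=2K-U.$$
The first relation and $t(tN)''=(t^2N')'$ give the equality in
(\ref{diss}). By (\ref{vel}),
$$\iint xu\varphi\,dv\,dx=\sum_\pm m_\pm\int_0^MX_\pm X_\pm^\circ\,ds
=\int_0^MpZ\,ds+t^2N',$$
and so the second relation yields
\begin{equation}\label{DZ}
D=\frac{d}{dt}\int_0^MpZ\,ds.
\end{equation}

Next define the pressure
$$P(t,s)=\int_0^s\left[E(t,X_-(t,r))-E(t,X_+(t,r))\right]dr.$$
It is Lipschitz in $s$, with $P(t,0)=0$ and $P(t,M)=-\int E\rho\,dx=0$.
For any $C^1$ function $h(t,s)$,
$$\int_0^Mph\,ds=\sum_\pm m_\pm\iint\frac{h(t,\F_\pm)}{t}\,(tu)\,f_\pm\,dv\,dx.$$
Differentiate this using (\ref{char}) and
$\int u(u-\bar u_\pm)f_\pm\,dv=\int(u-\bar u_\pm)^2f_\pm\,dv$. The result
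is the identity
\begin{equation}\label{ident}
\begin{split}
\frac{d}{dt}\int_0^Mph\,ds&=\int_0^Mp\,h^\circ\,ds-\int_0^Mh\,\partial_sP\,ds\\
&\quad+\sum_\pm m_\pm\iint(\partial_sh)(t,\F_\pm)\,F_\pm\,
(u-\bar u_\pm)^2f_\pm\,dv\,dx.
\end{split}
\end{equation}
The last term is nonnegative if $h$ is nondecreasing in $s$.

Let $\chi$ be $Y$ or $Z$. On a bounded time interval choose
$R_1\ge\sup|\chi|$, extend $\chi$ by $-R_1$ for $s\le0$ and by $R_1$ for
$s\ge M$, and let $h$ be a mollification of $\chi$ in $s$. Then $h$ is
$C^1$ and nondecreasing in $s$. As the mollification is removed,
$h\to\chi$ and $h^\circ\to\chi^\circ$ boundedly and in $L^2(0,M)$ for each
$t$. We drop the last term of (\ref{ident}), pass to the limit, and
integrate by parts in $s$ to get
\begin{equation}\label{test}
\frac{d}{dt}\int_0^Mp\chi\,ds\ge\int_0^Mp\,\chi^\circ\,ds+\int_{(0,M)}P\,d_s\chi
\end{equation}
in the sense of distributions.

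It remains to bound $P$ from below. Fix $t$ and omit it from the
notation. Since $\F_\pm(X_\pm(r))=r$,
$$P(s)=\int_0^s\F_-(X_+(r))\,dr+\int_0^s\F_+(X_-(q))\,dq-s^2.$$
The two integrals are the areas of the subsets
$\{r<s,\ X_-(q)\le X_+(r)\}$ and $\{q<s,\ X_+(r)\le X_-(q)\}$ of the square
$0<r,q<M$. The set where $X_+(r)=X_-(q)$ has area zero, so almost every
point of $(0,s)^2$ belongs to exactly one of these subsets. Therefore
\begin{equation}\label{area}
\begin{split}
P(s)&=\left|\{r<s<q:X_-(q)\le X_+(r)\}\right|\\
&\quad+\left|\{q<s<r:X_+(r)\le X_-(q)\}\right|\ \ge\ 0.
\end{split}
\end{equation}
Taking $\chi=Z$ in (\ref{test}) and using (\ref{DZ}), we find
$D\ge\|p\|^2/(1+m)$. This proves (\ref{diss}) and shows that $L$ is
nonincreasing.

Now fix $x$ and let $s=s(x)=\frac12(\F_+(x)+\F_-(x))$. If $E(x)>0$, then on
the rectangle $\F_-(x)<q<s<r<\F_+(x)$ we have $X_+(r)\le x<X_-(q)$. This
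rectangle has area $\frac14E(x)^2$ and lies in the second set of
(\ref{area}). If $E(x)<0$ the first set contains a similar rectangle.
Hence
$$\int_{(0,M)}P\,d_sY=\int P(s(x))\,dx\ge\frac14\int E^2\,dx=\frac12U.$$
Inequality (\ref{coerc}) follows from (\ref{test}) with $\chi=Y$ and
(\ref{DZ}).
\done

\section{Moment Estimates}

To use Theorem \ref{identity} we must know that $N$ is small when $U$
is. The obstacle is a small amount of charge at high speed, which can
separate over a long distance while producing little field. The next
theorem controls this effect.

\begin{theorem}\label{moment}
Let $0<\delta\le\frac14$ and $2\le k\le5$, and suppose that
$\En(t)\le\beta t^{-\delta}$ for $1\le t\le T$. Then for all $R>0$ and
$1\le t\le T$,
\begin{equation}\label{Nbound}
N(t)\le C\left(R^{3/2}\left(\frac{U(t)}{t}\right)^{1/2}
+I_kR^{2-k}+\beta^2t^{1-2\delta}R^{-3}\right).
\end{equation}
\end{theorem}
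{\bf Proof:} Let $\psi(z)=z^5/(R^3+|z|^3)$. Then $\psi(z)/z^2$ is
increasing, and
\begin{equation}\label{psi}
\begin{gathered}
|\psi|\le\min\{z^2,R^{-3}|z|^5\}\le2|\psi|,\qquad |\psi|\le R^{2-k}|z|^k,\\
2|\psi|\le|z|\psi'\le5|\psi|,\qquad (\psi')^2\le25R^{-3}z^3\psi.
\end{gathered}
\end{equation}
For a function $\omega(u)$ write $\av{\omega}=\int\omega(u)\varphi\,dv$. Set
$$y(t)=\int\av{|\psi|}\,dx,\qquad w(t)=\int|E|\av{\psi'}\,dx,\qquad
b(t)=\int E^2\av{u\psi}\,dx.$$
All three are nonnegative. By (\ref{psi}) and the Cauchy-Schwarz
inequality,
\begin{equation}\label{CS}
w\le CR^{-3/2}(b\,\En)^{1/2}.
\end{equation}

For any $C^1$ function $\omega$ the Vlasov equations give
\begin{equation}\label{local}
\partial_t\av{\omega}+\partial_x\left(\frac xt\av{\omega}+\av{u\omega}\right)
=-\frac1t\av{u\omega'}+E\int\omega'(u)(f_+-f_-)\,dv.
\end{equation}
With $\omega=|\psi|$ this implies $y'+2y/t\le Cw$. Hence
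\begin{equation}\label{yalpha}
ty(t)+\int_1^ty\,d\tau\le C\alpha(t),\qquad\text{where }\
\alpha(t)=y(1)+\int_1^t\tau w\,d\tau.
\end{equation}

We estimate $b$ by letting $\av{\psi}$ interact with the energy density
$e=\frac12\av{u^2}+\frac12E^2$. From (\ref{local}) and the equations for
$\partial_tE$ and $\partial_xE$,
$$\partial_te+\partial_x\left(\frac xte+\frac12\av{u^3}\right)
=\frac1t\left(\frac12E^2-\av{u^2}\right).$$
Thus $\Hh=\int_{-\infty}^xe\,dx'$ satisfies $0\le\Hh\le\En$ and
$$\left|\partial_t\Hh+\frac xte+\frac12\av{u^3}\right|\le\frac{2\En}{t}.$$
Let $J=\int\Hh\av{\psi}\,dx$, so that $|J|\le\En y$. Using (\ref{local})
with $\omega=\psi$ and integrating by parts, we get
$$J'\ge\int\left(e\av{u\psi}-\frac12\av{u^3}\av{\psi}\right)dx
-C\En\left(\frac yt+w\right).$$
The kinetic part of the integrand has a sign, because
$$\av{u^2}\av{u\psi}-\av{u^3}\av{\psi}
=\frac12\iint u^2\tilde u^2(u-\tilde u)
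\left(\frac{\psi(u)}{u^2}-\frac{\psi(\tilde u)}{\tilde u^2}\right)
\varphi\tilde\varphi\,dv\,d\tilde v\ge0,$$
where tildes indicate evaluation at $\tilde v$. It follows that
$b\le2J'+C\En(y/t+w)$. Multiply by $t^{1+\delta}$, integrate, and use
$\En\le\beta t^{-\delta}$ and (\ref{yalpha}) to find
$$\int_1^t\tau^{1+\delta}b\,d\tau\le C\beta\alpha(t).$$
By (\ref{CS}), then,
$$\alpha(t)-y(1)\le CR^{-3/2}(\beta\alpha(t))^{1/2}
\left(\int_1^t\tau^{1-\delta}\En\,d\tau\right)^{1/2}
\le CR^{-3/2}\beta t^{1-\delta}\alpha(t)^{1/2}.$$
So $\alpha(t)\le2y(1)+C\beta^2t^{2-2\delta}R^{-3}$. Since
$y(1)\le CI_kR^{2-k}$, (\ref{yalpha}) gives
\begin{equation}\label{ybound}
y(t)\le C\left(t^{-1}I_kR^{2-k}+\beta^2t^{1-2\delta}R^{-3}\right).
\end{equation}

Next we pass from velocities to positions. Regard the characteristics
$(x(t),v(t))$ as functions on the disjoint union of the two initial phase
spaces, with the measures $m_\pm f_\pm(1)\,dv\,dx$. By (\ref{char}),
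$$\frac{x(t)}{t}=x(1)+\int_1^tu(\tau)\,\frac{d\tau}{\tau}.$$
Split $x(1)$ and each $u(\tau)$ into the part where its modulus exceeds $R$
and the remainder. This gives $x(t)/t=\zeta_1+\zeta_2$, with the large parts
in $\zeta_1$. By (\ref{psi}), the large part of $u(\tau)$ has $L^2$ norm at
most $(2y)^{1/2}$ and the remainder has $L^5$ norm at most $(2R^3y)^{1/5}$.
The same holds for $x(1)$ with $I_kR^{2-k}$ in place of $y$. Put
$$\Theta=I_kR^{2-k}+\beta^2t^{1-2\delta}R^{-3}.$$
Minkowski's inequality, (\ref{ybound}), and $1-2\delta\ge\frac12$ yield
$\|\zeta_1\|_{L^2}^2\le C\Theta$ and $\|\zeta_2\|_{L^5}^5\le CR^3\Theta$.
Since $|\psi(\zeta_1+\zeta_2)|\le4\zeta_1^2+32R^{-3}|\zeta_2|^5$, we conclude
that
\begin{equation}\label{tail}
\iint|\psi(x/t)|\,\varphi\,dv\,dx\le C\Theta.
\end{equation}

Finally, let $S$ be the set of $s$ for which both $|X_\pm(t,s)|\le Rt$. The
set of $s$ for which $x$ lies between $X_+(t,s)$ and $X_-(t,s)$ has measure
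$|E(t,x)|$. Hence
$$\int_SW^2\,ds\le2Rt\int_S|W|\,ds\le2Rt\int_{|x|\le Rt}|E|\,dx
\le4(Rt)^{3/2}U^{1/2}.$$
Outside $S$ we have $W^2/t^2\le8\sum_\pm|\psi(X_\pm/t)|$, and the integral of
the right side is bounded by means of (\ref{tail}). This proves
(\ref{Nbound}).
\done

\section{Time Decay of the Energy and the Field}

We can now prove (\ref{intro}). The idea is that $L$ cannot stay nearly
constant while $t$ doubles.

\begin{theorem}\label{main}
There are $\delta_0\in(0,\frac14]$ and $C>0$, depending only on $m$, with the
following property. If $0<\delta\le\delta_0$ and $k=(2+\delta)/(1-\delta)$,
that is, $\delta=(k-2)/(k+1)$, then every solution of (\ref{VP}) satisfies
\begin{equation}\label{rate}
\En(t)\le C\left(\En(1)+I_k^{1-\delta}\right)t^{-\delta}\qquad(t\ge1).
\end{equation}
\end{theorem}
{\bf Proof:} Let $0<\delta\le\frac14$, so that $2<k\le3$ and
$k-2=3\delta/(1-\delta)$. Put $B_0=\En(1)+I_k^{1-\delta}$. Theorem
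\ref{moment} with $T=1$ and $\beta=R^3=B_0$ gives $N(1)\le CB_0$. By
(\ref{compare}),
$$L(1)+N(1)\le C_0B_0$$
with $C_0\ge1$ depending only on $m$. Let $B=\Gamma B_0$, where
$\Gamma\ge2C_0$ will be chosen below. The constants $C$ in this proof do not
depend on $\delta$ or $\Gamma$.

Suppose first that $L(t)\le Bt^{-\delta}$ on an interval $[1,T]$. By
(\ref{compare}),
$$N(t)^{1/2}\le\frac1t\left(N(1)^{1/2}+\int_1^tL^{1/2}\,d\tau\right)
\le CB^{1/2}t^{-\delta/2},$$
and therefore
\begin{equation}\label{apriori}
N(t)+\En(t)\le CBt^{-\delta}\qquad(1\le t\le T).
\end{equation}
It thus suffices to show that $t^\delta L(t)<B$ for all $t$.

If this fails, let $T$ be the first time at which $T^\delta L(T)=B$. Since
$L$ is nonincreasing, $T>2$. Let $\ell=L(T)=BT^{-\delta}$ and $I=(T/2,T)$.
On $I$ we have $N+\En\le C\ell$ by (\ref{apriori}). Also
$L(T/2)-L(T)\le(2^\delta-1)\ell\le\delta\ell$, so (\ref{diss}) gives
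\begin{equation}\label{small}
\frac{1}{1+m}\int_I\|p\|^2\,dt\le D(I)\le\delta T\ell.
\end{equation}

Fix a smooth $\theta_1$ with compact support in $(\frac12,1)$ such that
$0\le\theta_1\le1$ and $\theta_1=1$ on $[\frac58,\frac78]$. Let
$I'=[5T/8,7T/8]$. Testing (\ref{coerc}) with $\theta_1(t/T)$ and using
(\ref{basic}) and (\ref{small}), we obtain
\begin{equation}\label{Usmall}
\int_{I'}U\,dt\le2D(I)+C\int_I\|p\|\left(K^{1/2}+N^{1/2}\right)dt
\le C\delta^{1/2}T\ell.
\end{equation}

Next apply Theorem \ref{moment} with $\beta=CB$ from (\ref{apriori}) and
$R^3=\delta^{-1/6}T\ell$. Since $R^3\ge BT^{1-\delta}$,
$$I_kR^{2-k}\le I_kB^{-\delta/(1-\delta)}T^{-\delta}
=I_kB^{-1/(1-\delta)}\ell\le\Gamma^{-1}\ell.$$
Moreover $\beta^2T^{1-2\delta}R^{-3}\le C\delta^{1/6}\ell$. Hence on $I$
$$N\le C\left(\delta^{-1/12}(\ell U)^{1/2}+\Gamma^{-1}\ell+\delta^{1/6}\ell\right),$$
and by (\ref{Usmall}) and the Cauchy-Schwarz inequality
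\begin{equation}\label{Nsmall}
\int_{I'}N\,dt\le C\left(\delta^{1/6}+\Gamma^{-1}\right)T\ell.
\end{equation}

The equality in (\ref{diss}) can be used to eliminate $K$ from $L$:
$$L=\frac32U+\frac12D+\frac12(t^2N')'+(tN)'.$$
Fix a smooth $\theta_2\ge0$ with compact support in $(\frac58,\frac78)$ and
integral one. Test the last equation with $\theta_2(t/T)$ and move the
derivatives from $N$ onto the test function. Since $L\ge\ell$ on $I$,
estimates (\ref{small})--(\ref{Nsmall}) give
$$T\ell\le C\int_{I'}(U+N)\,dt+CD(I)
\le C_1\left(\delta^{1/6}+\Gamma^{-1}\right)T\ell,$$
with $C_1$ depending only on $m$. This is impossible if
$\Gamma=\max\{2C_0,4C_1\}$ and
$\delta\le\delta_0:=\min\{\frac14,(4C_1)^{-6}\}$.
\done

The exponent in Theorem \ref{main} is the best one for the given moment.
This remains so if only the electric energy is estimated, and if the
constant is allowed to depend on $M$ and $\|f_\pm\|_\infty$.

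\begin{theorem}\label{sharp}
Let $k>2$. There are a sequence of solutions, for which $M$, $\En(1)$,
$I_k$, and $\|f_\pm\|_\infty$ are bounded, and times $T_n\to\infty$ such that
the $n$th solution satisfies
$$U(T_n)\ge c\,T_n^{-(k-2)/(k+1)},$$
where $c>0$ depends only on $m$ and $k$.
\end{theorem}
{\bf Proof:} Fix $\eta\ge0$ in $C^1_c((-1,1)\times(2,3))$ with integral one.
For large $n$ take
$$f_\pm(1,x,v)=n^{-k-1}\eta(x,\pm v/n).$$
Then $M=n^{-k}$, and the quantities listed in the theorem are bounded. Let
$T_n=1+\min\{1,m\}\,n^{k+1}$. Since $|E|\le M$, no velocity changes by more
than $n$ during $[1,T_n]$, so $\pm v\ge n$ on the support of $f_\pm$. It
follows that $E(T_n,x)=-M$ for $|x|\le n(T_n-1)-1$. Thus
$$U(T_n)\ge M^2\left(n(T_n-1)-1\right)\ge c\,n^{2-k},$$
and the claim follows.
\done

Theorem \ref{main} gives rates for the field and the densities, and it
shows that the plasma becomes neutral at each velocity.

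\begin{theorem}\label{field}
Let $\delta=\delta_0$. Every solution of (\ref{VP}) satisfies, for $t\ge1$,
\begin{equation}\label{norms}
\|E(t)\|_2^2+\|E(t)\|_\infty^{7/3}+\sum_\pm\|F_\pm(t)\|_3^3\le C_*t^{-\delta},
\end{equation}
\begin{equation}\label{tails}
\int_t^\infty\Big(\|E(\tau)\|_\infty^3+\sum_\pm\|F_\pm(\tau)\|_4^4\Big)d\tau
\le C_*t^{-\delta/2}.
\end{equation}
Along the characteristics of $f_\pm$, both $x(t)/t$ and $v(t)$ converge in
$L^2(f_\pm(1)\,dv\,dx)$ to a limit $v_\infty$, with error at most
$C_*t^{-\delta/2}$. The distribution $\nu$ of $v_\infty$ is the same for the
two species, and $\frac12(1+m)\int v^2\,d\nu$ equals the total energy
$\frac12\iint v^2\varphi\,dv\,dx+U$.
\end{theorem}
{\bf Proof:} For any $r>0$ we have
$F_\pm\le2r\|f_\pm\|_\infty+r^{-2}\int u^2f_\pm\,dv$. Optimizing in $r$ gives
$\|F_\pm\|_3^3\le C_*K$. Then by H\"older's inequality
$$\|E\|_\infty^{7/3}\le\frac73\int|E|^{4/3}|\rho|\,dx
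\le\frac73\|E\|_2^{4/3}\|\rho\|_3\le C_*\En,$$
and (\ref{norms}) follows from (\ref{rate}).

Let $J=\sum_\pm m_\pm\iint\F_\pm vf_\pm\,dv\,dx$. The identity (2.9) of
\cite{GPS} states that
$$J'=\frac12\sum_\pm m_\pm\int\kappa_\pm\,dx+\frac14\int E^2(F_++F_-)\,dx,$$
where $\kappa_\pm=\iint(v-\tilde v)^2f_\pm(t,x,v)f_\pm(t,x,\tilde v)\,dv\,d\tilde v$.
It is shown in the proofs of Theorems 3.1 and 4.1 of that paper that
\begin{equation}\label{GPSineq}
F_\pm^4\le C_*\kappa_\pm,\qquad \|E\|_\infty^3\le3\int E^2|\rho|\,dx;
\end{equation}
the masses play no role in these inequalities. On the other hand,
$$J=\int_0^Ms\left(p+(1+m)\frac Zt\right)ds,\qquad
(1+m)\,\partial_t\frac Zt=\frac pt,\qquad \|p\|\le C_*t^{-\delta/2}.$$
So $J$ is within $C_*t^{-\delta/2}$ of its limit, which proves (\ref{tails}).

By (\ref{char}) and (\ref{rate}), the time derivative of $x(t)/t$ has $L^2$
norm at most $C_*t^{-1-\delta/2}$. Since $v=x/t+u$, both convergence
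statements follow. Let $\nu_\pm$ be the image of $f_\pm(1)\,dv\,dx$ under
$v_\infty$. Then $\F_\pm(t,t\xi)\to\nu_\pm((-\infty,\xi])$ for almost every
$\xi$, while
$$\int\left|\F_+(t,t\xi)-\F_-(t,t\xi)\right|^2d\xi=\frac{2U}{t}\to0.$$
By Fatou's lemma $\nu_+=\nu_-$. The last assertion follows from conservation
of energy and $U\to0$.
\done

\section{Several Species}

We conclude with a plasma of finitely many species. Let $f_\alpha(t,x,v)$ be
the mass density of species $\alpha$ in position and velocity, and let
$q_\alpha\ne0$ be its charge to mass ratio. With $F_\alpha=\int f_\alpha\,dv$
and $\F_\alpha=\int_{-\infty}^xF_\alpha\,dy$, the system is
\begin{equation}\label{VPN}
\partial_tf_\alpha+v\,\partial_xf_\alpha+q_\alpha E\,\partial_vf_\alpha=0,\qquad
E=\sum_\alpha q_\alpha\F_\alpha,\qquad\rho=\partial_xE.
\end{equation}
The data are again nonnegative, $C^1$, and compactly supported, with
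$\int\rho\,dx=0$.

\begin{theorem}\label{several}
Suppose that every $q_\alpha$ lies in $[a_1,a_2]\cup[-b_2,-b_1]$, where
$0<a_1\le a_2$, $0<b_1\le b_2$, and
\begin{equation}\label{ratio}
\frac{a_2}{a_1}\cdot\frac{b_2}{b_1}<2.
\end{equation}
Then every solution of (\ref{VPN}) satisfies
$$\int_1^\infty\Big(\|E\|_\infty^3+\sum_\alpha\int\left(E^2F_\alpha+F_\alpha^4\right)dx\Big)dt<\infty,
\qquad\lim_{t\to\infty}\|E(t)\|_\infty=0.$$
\end{theorem}
{\bf Proof:} Let $\lambda=1/(a_2b_2)$ and
$c_{\alpha\beta}=1+\lambda q_\alpha q_\beta$. Then $c_{\alpha\beta}\ge0$ and
$c_{\alpha\alpha}\ge1$. The function
$$J=\sum_{\alpha,\beta}c_{\alpha\beta}\iint\F_\alpha\,vf_\beta\,dv\,dx$$
is bounded, by conservation of mass and energy. Differentiating along
characteristics and using the symmetry of $c_{\alpha\beta}$, we find
\begin{equation*}
\begin{split}
J'&=\frac12\sum_{\alpha,\beta}c_{\alpha\beta}\iiint(v-\tilde v)^2
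f_\alpha(t,x,\tilde v)f_\beta(t,x,v)\,d\tilde v\,dv\,dx\\
&\quad+\int E\rho\sum_\alpha\F_\alpha\,dx+\lambda\sum_\beta q_\beta^2\int E^2F_\beta\,dx.
\end{split}
\end{equation*}
Integrate the middle term by parts and add
$\lambda(b_1-a_1)\int E^2\rho\,dx=0$. The second line becomes
$$\sum_\beta\left(\lambda(q_\beta-a_1)(q_\beta+b_1)+\lambda a_1b_1-\frac12\right)
\int E^2F_\beta\,dx.$$
By (\ref{ratio}), each coefficient is at least $\lambda a_1b_1-\frac12>0$.
The integrability claim follows on integrating in $t$ and applying
(\ref{GPSineq}) to each species.

The energy bounds $\partial_xE$ in $L^3$, as in the proof of Theorem
\ref{field}. The mass and energy bound $\partial_tE$ in $L^1$. Comparing $E$
with its average over an interval of length $r$ gives
$$\|E(t)-E(t')\|_\infty\le C_*\left(r^{2/3}+r^{-1}|t-t'|\right)$$
for all $r>0$. Hence $\|E(t)\|_\infty$ is uniformly continuous. Its cube is
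integrable, so it tends to zero.
\done

\noindent\underline{\textbf{Remarks:}}

\medskip\noindent\textbf{1.} It is natural to ask whether (\ref{rate}) holds
for all $\delta<\frac12$, that is, for all $k<5$. We can neither prove nor
disprove this. The value $\frac12$ is suggested by solutions in which $f_\pm$
depend only on $(t,u)$, $F_\pm=n_0/t$ with $n_0$ constant, and $E=E(t)$ is
determined by $\partial_tE=-\int v(f_+-f_-)\,dv$. For these,
$(t^2E')'=-(n_0/\mu)\,tE$. The field oscillates with amplitude of order
$t^{-3/4}$, and its energy in $|x|\le t$ has amplitude of order $t^{-1/2}$.
Such solutions have infinite total charge in each species, so they prove
nothing about (\ref{VP}). Theorem \ref{sharp} concerns estimates that are
uniform in the data, and does not determine the rate of an individual
solution.

\medskip\noindent\textbf{2.} We obtain no rate for the relativistic system
treated in \cite{GPS}. Formula (\ref{area}) does not depend on the law of
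motion, but the proof of (\ref{diss}) uses that the momentum of a pair is a
constant multiple of the velocity of its center of mass.

\medskip\noindent\textbf{3.} Condition (\ref{ratio}) always holds for two
species. It also holds for a plasma of electrons, deuterons, and tritons,
where its left side is about $\frac32$. We do not know whether it can be
removed, or whether Theorem \ref{main} extends to more than two species.

\end{document}
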